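\documentclass[10pt]{elsarticle}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{frontmatter}
\title{An elementary construction of special spreads in $\PG(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spread of $\PG(3,q)$ is special if a given symplectic polarity permutes its lines and fixes none of them. De Bruyn, Goryainov, Haemers and Shalaginov used the Klein quadric to show that special spreads exist for all odd $q$, and derived two families of divisible design graphs from them. Here the existence theorem is proved in a few lines of linear algebra. We write the Hall spread with $2\times2$ matrices and choose the symplectic form so that the polar of every line can be read off from a one-line identity. No quadrics, dualities, field extensions or counting arguments are needed. Short direct proofs for the two families of graphs are included.
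\end{abstract}

\begin{keyword}
special spread; Hall spread; symplectic polarity; symplectic graph; divisible design graph
\MSC[2020] 05B25 \sep 05E30 \sep 51A50
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

A \emph{divisible design graph} with parameters $(v,k,\lambda_1,\lambda_2,m,n)$ is a regular graph of order $v$ and degree $k$ whose vertices fall into $m$ classes of $n$ vertices each, so that the number of common neighbours of two distinct vertices is $\lambda_1$ within a class and $\lambda_2$ across classes. The notion is due to Haemers, Kharaghani and Meulenberg \cite{HKM11}. Recent constructions based on finite geometry can be found in \cite{DGHS25}, \cite{K25} and \cite{BDG25}.

Fix a symplectic polarity $\perp$ of $\PG(3,q)$, and let $Sp(4,q)$ be the graph in which two distinct points are joined when they are orthogonal. Following De Bruyn, Goryainov, Haemers and Shalaginov \cite{DGHS25}, we call a spread $S$ \emph{special} if it has no totally isotropic line and each of its lines is orthogonal to exactly one line of $S$. The lines of $S$ then come in pairs $\{\ell,\ell^\perp\}$. The three theorems below are from \cite{DGHS25}, and we keep their numbers. The first two turn a special spread into a divisible design graph.

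\begin{theorem}\label{thm:DDG1}
Let $q$ be odd and let $S$ be a special spread of $\PG(3,q)$. For each $\ell\in S$, delete from $Sp(4,q)$ the edges between $\ell$ and $\ell^\perp$. The complement $\Gamma$ of the resulting graph is a divisible design graph with parameters
\[
\big((q^2+1)(q+1),\ q^3+q+1,\ q^3-q^2+q+1,\ q^3-q^2+2q,\ q^2+1,\ q+1\big).
\]
\end{theorem}

\begin{theorem}\label{thm:DDG2}
Let $q$ be odd and let $S$ be a special spread of $\PG(3,q)$. Choose one line from each pair $\{\ell,\ell^\perp\}$ of $S$. Let $V_1$ be the union of the chosen lines and $V_2$ the union of the others. Interchanging edges and non-edges of $Sp(4,q)$ inside $V_1$ and inside $V_2$ gives a divisible design graph $\Gamma'$ with parameters
\[
\Big((q^2+1)(q+1),\ \tfrac{q^3+q^2+3q+1}{2},\ \tfrac{q^3-q^2+3q+1}{2},\ q^2+q,\ 2,\ \tfrac{(q^2+1)(q+1)}{2}\Big).
\]
\end{theorem}

Both families depend on the following existence theorem. It is the main result of \cite{DGHS25}, and our purpose is to give it a simpler proof.

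\begin{theorem}\label{thm:spread}
For every odd prime power $q$ and every symplectic polarity of $\PG(3,q)$, there is a special spread.
\end{theorem}

We know of two earlier routes to Theorem~\ref{thm:spread}. The proof in \cite[Section~4]{DGHS25} takes place on the Klein quadric in $\PG(5,q)$. It starts from an elliptic quadric and exchanges one conic for the conic in the polar plane. It then shows that a certain point is interior to the new conic, counts the secants through that point, and returns to $\PG(3,q)$ by the Klein correspondence.

The other route is older. Bamberg, Law and Penttila \cite[Section~6]{BLP09} constructed hemisystems of the parabolic quadric $Q(4,q)$, $q$ odd, by partitioning its lines into the line sets of hyperbolic quadrics; we rely here on the account of their work in \cite[Section~4]{CMPS22}. Under the duality between $Q(4,q)$ and the symplectic quadrangle, the two reguli of a hyperbolic quadric become a pair $\{\ell,\ell^\perp\}$ (see \cite[Section~6]{DGHS25}). So this partition is Theorem~\ref{thm:spread} in dual form. Hemisystems of $Q(4,q)$ were also constructed in \cite{CCEM08}.

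Our proof needs neither a second geometry nor a translation back from it. The spread itself is not new: it is the Hall spread, and its description by the matrices with a fixed irreducible characteristic polynomial goes back to Hall's quasifields \cite{H43}. The construction of \cite{DGHS25} also yields a Hall spread (see Section~\ref{sec:discussion}). What we add is a symplectic form adapted to Hall's coordinates, which makes the verification immediate.

Section~\ref{sec:prelim} fixes the notation. Theorems~\ref{thm:DDG1} and~\ref{thm:DDG2} are proved in Section~\ref{sec:graphs}. Section~\ref{sec:spread}, which does not depend on Section~\ref{sec:graphs}, contains the whole proof of Theorem~\ref{thm:spread}. Section~\ref{sec:discussion} closes the paper with some remarks and a problem.

\section{Preliminaries}\label{sec:prelim}

The \emph{points}, \emph{lines} and \emph{planes} of $\PG(3,q)$ are the subspaces of $\F_q^4$ of dimension $1$, $2$ and $3$. We identify a subspace with the set of its points. A line has $q+1$ points, a plane has $q^2+q+1$, and the whole space has $v=(q^2+1)(q+1)$. A \emph{spread} is a set of lines containing each point exactly once, so it consists of $q^2+1$ lines.

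A \emph{symplectic polarity} is the map
\[
W\mapsto W^\perp=\{z\in\F_q^4 : B(z,w)=0 \text{ for all } w\in W\}
\]
on subspaces, where $B$ is a nondegenerate alternating bilinear form. It reverses inclusions, and it satisfies $W^{\perp\perp}=W$ and $\dim W^\perp=4-\dim W$. Every such form has a symplectic basis, so any two of them differ only by a change of coordinates.

By the dimension formula, the only line orthogonal to a line $\ell$ is $\ell^\perp$. In particular, $\ell$ is totally isotropic if and only if $\ell^\perp=\ell$. Hence a spread $S$ is special if and only if
\begin{equation}\label{eq:special}
\ell^\perp\in S \quad\text{and}\quad \ell^\perp\neq\ell \qquad\text{for all } \ell\in S.
\end{equation}

\section{Proofs of Theorems \ref{thm:DDG1} and \ref{thm:DDG2}}\label{sec:graphs}

Let $S$ be a special spread, and let $\ell_x$ be the line of $S$ through the point $x$. As in \cite{DGHS25}, the starting point is the way a plane meets the lines of $S$.

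\begin{lemma}\label{lem:plane}
The plane $x^\perp$ contains $\ell_x^\perp$ and has exactly one point on every other line of $S$.
\end{lemma}
\begin{proof}
For $\ell\in S$, the inclusion $\ell\subset x^\perp$ means that $x\in\ell^\perp$. By \eqref{eq:special}, this holds exactly when $\ell^\perp=\ell_x$. A line outside a plane meets it in one point.
\end{proof}

Below, $x$ and $y$ are distinct points and $h$ is the line $x^\perp\cap y^\perp$.

\begin{proof}[Proof of Theorem~\ref{thm:DDG1}]
The vertices not adjacent to $x$ in $\Gamma$, including $x$ itself, form the set $A_x=x^\perp\setminus\ell_x^\perp$ of size $q^2$. So $\Gamma$ has degree $v-q^2=q^3+q+1$, and the number of common neighbours of $x$ and $y$ is
\[
v-2q^2+|A_x\cap A_y|,\qquad\text{where } A_x\cap A_y=h\setminus(\ell_x^\perp\cup\ell_y^\perp).
\]
If $\ell_x=\ell_y$, then $h=\ell_x^\perp$, and this number is $v-2q^2=q^3-q^2+q+1$. Otherwise, by Lemma~\ref{lem:plane}, each of the disjoint sets $h\cap\ell_x^\perp=y^\perp\cap\ell_x^\perp$ and $h\cap\ell_y^\perp=x^\perp\cap\ell_y^\perp$ is a single point. The number is then $v-2q^2+q-1=q^3-q^2+2q$. Thus the lines of $S$ serve as the classes.
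\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DDG2}]
Each of $V_1$ and $V_2$ is a union of $c=(q^2+1)/2$ lines of $S$. By symmetry we may take $x\in V_1$. Its neighbourhood in $\Gamma'$ is $(V_1\setminus x^\perp)\cup(V_2\cap x^\perp)$, and Lemma~\ref{lem:plane} gives $|V_1\cap x^\perp|=c$ and $|V_2\cap x^\perp|=c+q$. So the degree is $cq+c+q=(q^3+q^2+3q+1)/2$.

If $y\in V_1$, then the number of common neighbours of $x$ and $y$ is
\[
\big(|V_1|-2c+|V_1\cap h|\big)+|V_2\cap h|=c(q-1)+q+1=\tfrac{q^3-q^2+3q+1}{2}.
\]
If $y\in V_2$, then the common neighbours are the points of $V_1\cap y^\perp$ and of $V_2\cap x^\perp$ that are not on $h$. There are $2(c+q)-(q+1)=q^2+q$ of them. Thus $V_1$ and $V_2$ serve as the classes.
\end{proof}

\section{Proof of Theorem \ref{thm:spread}}\label{sec:spread}

Fix a nonsquare $\nu\in\F_q$, and write the vectors of $\F_q^4$ as pairs $(u,w)$ with $u,w\in\F_q^2$. The form
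\[
B\big((u,w),(u',w')\big)=\nu\det(u,u')-\det(w,w')
\]
is alternating and nondegenerate, so we may assume that it defines the given polarity. Let $S$ consist of the lines
\[
K_{a:b}=\{(at,bt): t\in\F_q^2\}\qquad\text{and}\qquad L_M=\{(t,Mt): t\in\F_q^2\},
\]
where $a:b$ runs over the ratios of two scalars, not both zero, and $M$ runs over the $2\times2$ matrices with characteristic polynomial $X^2-\nu$. Such a matrix has no eigenvalue in $\F_q$ and satisfies $M^2=\nu I$ and $\det M=-\nu$. Moreover, $-M$ has the same characteristic polynomial.

\medskip\noindent\textbf{$S$ is a spread.}
Let $(u,w)\neq(0,0)$. If $u$ and $w$ are linearly dependent, then $(u,w)$ lies on exactly one $K_{a:b}$, and on no $L_M$ because $M$ has no eigenvalue. If they are independent, then $(u,w)$ lies on no $K_{a:b}$. It lies on $L_M$ if and only if $Mu=w$, which forces $Mw=\nu u$. These two equations determine one matrix $M$. It is similar to $\left(\begin{smallmatrix}0&\nu\\1&0\end{smallmatrix}\right)$, so its characteristic polynomial is indeed $X^2-\nu$.

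\medskip\noindent\textbf{$S$ is special.}
For all $s,t\in\F_q^2$,
\begin{align*}
B\big((at,bt),(bs,\nu as)\big)&=(\nu ab-\nu ab)\det(t,s)=0,\\
B\big((t,Mt),(s,-Ms)\big)&=(\nu+\det M)\det(t,s)=0.
\end{align*}
Hence $K_{a:b}^\perp=K_{b:\nu a}$ and $L_M^\perp=L_{-M}$, and both lines belong to $S$. Finally, $K_{b:\nu a}\neq K_{a:b}$ because $b^2\neq\nu a^2$, and $L_{-M}\neq L_M$ because $q$ is odd. This is \eqref{eq:special}. \qed

\section{Further discussion}\label{sec:discussion}

For $q=3$ and $\nu=-1$, the five pairs of $S$ are $\{K_{1:0},K_{0:1}\}$, $\{K_{1:1},K_{1:-1}\}$ and the three pairs $\{L_M,L_{-M}\}$ with
\[
M=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}.
\]

Section~\ref{sec:spread} uses finiteness only to find $\nu$. It therefore gives a special spread of $\PG(3,F)$ for every field $F$ of characteristic different from $2$ that contains a nonsquare. For even $q$ there is no special spread, as the $q^2+1$ lines cannot be split into pairs.

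The link with \cite{DGHS25} is as follows. The map $T(u,w)=(w,\nu u)$ satisfies $T^2=\nu I$, so the $T$-invariant lines form a regular spread. This spread consists of the lines $L_M$ and of the regulus of totally isotropic lines $\langle(u,0),(0,u)\rangle$, $u\neq0$. The lines $K_{a:b}$ form the opposite regulus. On the Klein quadric, a regular spread is an elliptic quadric and opposite reguli are conics in polar planes. So passing to $S$ is exactly the exchange of conics made in \cite{DGHS25}.

Our spread has two types of lines. The computer classification in \cite[Table~3]{DGHS25} contains a special spread of $\PG(3,7)$ with stabiliser $C_{25}:C_4$, and $25$ is also the number of its pairs. This suggests looking for a description with only one type.

\begin{problem}
For which odd $q$ is there a special spread of $\PG(3,q)$ whose pairs $\{\ell,\ell^\perp\}$ form a single orbit of a cyclic group of automorphisms of $Sp(4,q)$? When one exists, can it be verified as briefly as the spread of Section~\ref{sec:spread}?
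\end{problem}

\end{document}
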